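\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lp}{\lambda_1^+}
\newcommand{\lm}{\lambda_1^-}
\newcommand{\lpm}{\lambda_1^\pm}
\newcommand{\fp}{\varphi_1^+}
\newcommand{\fm}{\varphi_1^-}
\newcommand{\fpm}{\varphi_1^\pm}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\uI}{\underline I}
\newcommand{\oI}{\overline I}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}{\bf\Large Sharp Landesman-Lazer type results for\\[2pt] second order Isaacs equations}\end{center}
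\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{main}
F[u]+\lambda u=f(x,u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
in a bounded $C^2$ domain $\Omega\subset\R^N$. The operator $F[u]=F(D^2u,Du,u,x)$ is uniformly elliptic and positively homogeneous, and $f$ grows slower than linearly in $u$. We make no convexity assumption, so $F$ may be an Isaacs operator, that is, an inf-sup of linear operators.

For $F=\Delta$ the theory is classical. Landesman and Lazer \cite{LL} proved that, for bounded $f$, the problem is solvable at the first eigenvalue when the two integrals $\int_\Omega f(x,\pm\infty)\varphi_1$ have opposite signs. Mawhin and Schmitt \cite{MS}, using bifurcation from infinity \cite{R}, found three solutions on one side of the eigenvalue. Amann, Ambrosetti and Mancini \cite{AAM} observed that at resonance sub- and supersolutions need not be ordered (see also \cite{GO}). Conditions on the limits of $|s|^{-\theta}f(x,s)$ were studied in \cite{AA}, \cite{AG}.

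A nonlinear homogeneous operator has two principal half-eigenvalues $\lp,\lm$, with eigenfunctions $\fp>0>\fm$, see \cite{L}, \cite{QS}, \cite{IY}, \cite{A1}. Suppose $F$ is convex, that is, of Hamilton-Jacobi-Bellman (HJB) type, and $\lp<\lm$. Then $F[u]+\lpm u=h+t\fp$ is solvable for $t$ above a critical value $t^*_\pm(h)$ and not solvable below it \cite{FQS2}. Armstrong \cite{A2} computed $t_+^*$. The range $\lp<\lambda<\lm$ was studied in \cite{S}, and exact multiplicity there was obtained recently in \cite{PS}.

The Landesman-Lazer theory for HJB operators is due to Felmer, Quaas and Sirakov \cite{FQS}. Under sign conditions on $t^*_\pm$, evaluated at the limits of $f$, they obtain a solution at $\lp$, two solutions near $\lp$, and the direction of bifurcation at $\lpm$. If in addition $f$ is locally Lipschitz and $f(x,0)\gneqq0$, they continue the branches slightly beyond $\lm$, up to an alternative which they leave open. We know of no extension of these results to nonconvex operators. In fact the first theorem of \cite{FQS} becomes false for such operators, even with constant coefficients (Example 1 in Section \ref{s6}).

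We replace the critical values by one-sided derivatives of the half-eigenvalues with respect to a potential. This gives conditions which apply without convexity, and which are necessary as well as sufficient. We also continue the branches up to the second eigenvalue and settle the alternative of \cite{FQS}.

Fix $p>N$. Equations are understood in the $L^p$-viscosity sense \cite{CCKS}, and $\cM^\pm$ are the Pucci operators with ellipticity constants $0<a\le A$. Throughout we assume the following.
\begin{itemize}
\item[(H0)] $F(S,x)$ is measurable in $x$, and $F(tS,x)=tF(S,x)$ for $t\ge0$.
\item[(H1)] For some $\gamma>0$ and all $S=(M,\xi,r)$, $S'=(M',\xi',r')$,
$$F(S,x)-F(S',x)\le\cM^+(M-M')+\gamma(|\xi-\xi'|+|r-r'|).$$
\item[(U)] For $g\in L^p(\Omega)$, the problem $F[u]-\gamma u=g$ in $\Omega$, $u=0$ on $\partial\Omega$, has at most one solution.
\item[(F0)] $f$ is a Carath\'eodory function, and for each $\eta>0$ there is $g_\eta\in L^p(\Omega)$ with $|f(x,s)|\le\eta|s|+g_\eta(x)$.
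\end{itemize}

\begin{remark}\label{remU}\em
Hypothesis (U) holds for the operators in \cite{FQS}. It also holds for Isaacs operators whose leading coefficients are bounded in $C^\nu$, $\nu>1/2$, and whose other coefficients are equicontinuous (Remark \ref{remU2}). It can fail for measurable coefficients \cite{N}. Even then the three theorems below remain true, if solutions and eigenfunctions are taken in the class $\cD$ of viscosity solutions constructed in Section \ref{s2}.
\end{remark}

We write $\|\cdot\|$ for the sup-norm, normalize $\|\fpm\|=1$, and put $d(x)=\mbox{dist}(x,\partial\Omega)$. Following \cite{A1}, let $\lambda_2\le+\infty$ be the infimum of the eigenvalues of $F$ with a sign-changing eigenfunction. Then $\lambda_2>\max\{\lp,\lm\}$, and we fix a number $\bar\lambda$ strictly between these two. The change $u\to-u$ exchanges $\lp$ and $\lm$, so there is no loss in assuming $\lp\le\lm$ when convenient.

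Let $Y$ be the space of measurable $h$ such that $|h|\le g+Cd^{-\sigma}$ for some $g\in L^p(\Omega)$, $C>0$ and $\sigma<2$. For $h\in Y$ and $\ep>0$ let $V_\ep^\pm$ be the function $\ep h/\fpm$ truncated at the levels $-1$ and $1$. We set
$$Q^\pm_\ep(h)=\pm\,\frac{\lpm(F-V^\pm_\ep)-\lpm(F)}{\ep},$$
$$\uI_\pm(h)=\liminf_{\ep\searrow0}Q^\pm_\ep(h),\qquad \oI_\pm(h)=\limsup_{\ep\searrow0}Q^\pm_\ep(h).$$
These numbers are finite. For the Laplacian all four equal $\int h\varphi_1/\int\varphi_1^2$. For the operators in \cite{FQS} and $h\in L^p$ we have $\uI_\pm(h)=\oI_\pm(h)$, and this number has the sign of $-t^*_\pm(h)$ (Proposition \ref{formula}). In general $\uI_\pm<\oI_\pm$ is possible (Example 2).

Let $-2<\theta<1$, with $q=p$ if $\theta\ge0$ and $q=\infty$ if $\theta<0$. We call $h=c\,|\fpm|^\theta$, $c\in L^q(\Omega)$, a {\it lower profile} of $f$ at $\pm\infty$, of order $\theta$, if for some $m\in L^q(\Omega)$ and a.e.\ $x$
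$$f(x,s)\ge-m(x)(1+|s|)^\theta\ \mbox{ for }\pm s\ge0,\qquad \liminf_{s\to\pm\infty}\frac{f(x,s)}{|s|^{\theta}}\ge c(x).$$
We call $h$ an {\it upper profile} if $-h$ is a lower profile of $-f$. Our Landesman-Lazer conditions are
\begin{itemize}
\item[$(P_\pm)$] $f$ has a lower profile $h$ at $\pm\infty$ with $\oI_\pm(h)>0$;
\item[$(N_\pm)$] $f$ has an upper profile $h$ at $\pm\infty$ with $\uI_\pm(h)<0$.
\end{itemize}

\begin{remark}\em
For HJB operators and $\theta=0$, the conditions $(P_+)$, $(N_-)$, $(N_+)$, $(P_-)$ correspond to $(F^\ell_+)$, $(F^\ell_-)$, $(F^r_+)$, $(F^r_-)$ in \cite{FQS}. They contain the latter when the limits there are taken uniformly in $x$, as in the proofs of that paper. Negative $\theta$ treats nonlinearities which vanish at infinity, an instance of the equality case left aside in \cite{FQS}.
\end{remark}

A supersolution (subsolution) of \eqref{main} will be a function $u$ which vanishes on $\partial\Omega$ and solves $F[u]+\lambda u=g$ for some $g\in L^p(\Omega)$ with $g\le f(x,u)$ (resp.\ $g\ge f(x,u)$). Our first theorem concerns solvability.

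\begin{teo}\label{t1}
Assume $\lp\le\lm$.
\begin{enumerate}
\item For $\lambda<\lambda_2$, problem \eqref{main} has a solution if and only if it has a subsolution and a supersolution, ordered or not.
\item If $\lp<\lm$, then $(P_\pm)$ implies that \eqref{main} is solvable at $\lambda=\lpm$. If $\lp=\lm$, it is solvable at this value provided one of $(P_+),(P_-)$ and one of $(N_+),(N_-)$ hold.
\item Let $h_+,h_-\in L^p(\Omega)$. Problem \eqref{main} with $\lambda=\lpm$ is solvable for every $f$ which is dominated by an $L^p$-function of $x$ and has the limits $h_+,h_-$ at $+\infty,-\infty$ if and only if
$$\begin{array}{cl}\oI_\pm(h_\pm)>0,&\mbox{when }\lp<\lm,\\[3pt]
\min\{\uI_+(h_+),\uI_-(h_-)\}<0<\max\{\oI_+(h_+),\oI_-(h_-)\},&\mbox{when }\lp=\lm.\end{array}$$
\end{enumerate}
\end{teo}

Let $\cS\subset\R\times C(\overline\Omega)$ be the set of solutions $(\lambda,u)$ of \eqref{main}. For $\cC\subset\cS$ we write $\cC(\lambda)=\{u:(\lambda,u)\in\cC\}$. The next theorem extends Theorem 1.1 of \cite{FQS} and gives the rate of bifurcation.

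\begin{teo}\label{t2}
\begin{enumerate}
\item For all large $k$ there are closed connected sets $\cC^\pm_k\subset\cS\cap\{\lambda\le\bar\lambda,\ \pm u>0\}$ on which the range of $\|u\|$ is $[k,\infty)$, and on which $\lambda\to\lpm$ as $\|u\|\to\infty$. If $h$ is a lower profile of order $\theta$ at $\pm\infty$, all solutions with $\lambda\le\bar\lambda$, $\pm u>0$ satisfy
\begin{equation}\label{rate}
\pm\|u\|^{1-\theta}(\lambda-\lpm)\ge Q^\pm_{\|u\|^{\theta-1}}(h)+o(1)\quad\mbox{as }\|u\|\to\infty.
\end{equation}
The opposite inequality holds for an upper profile. If $(P_\pm)$ and $(N_\pm)$ hold with the same sign, then $\cS(\lpm)$ is unbounded.
\item Assume $\lp<\lm$ and $(P_+)$. There are $\delta,k>0$ and a closed connected set $\cC_0\subset\cS$, disjoint from $\cC_k^+$, such that
$$\cC_0(\lambda)\ne\emptyset\ \mbox{ for }\lambda<\lp+\delta,\qquad \cC^+_k(\lambda)\neq\emptyset\ \mbox{ for }\lp<\lambda<\lp+\delta.$$
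If $\lp=\lm$ and $(P_+)$, $(N_-)$ hold, the same is true, and a third disjoint set $\cC^-_{k'}$ also covers $(\lp,\lp+\delta)$.
\item Assume $\lp<\lm$ and $(P_-)$. There are $\delta,k>0$ and a closed connected set $\cC_0\subset\cS$, disjoint from $\cC_k^-$, such that
$$\cC_0(\lambda)\ne\emptyset\ \mbox{ for }\lm-\delta<\lambda<\lambda_2,\qquad \cC^-_k(\lambda)\neq\emptyset\ \mbox{ for }\lm-\delta<\lambda<\lm.$$
If $\lp=\lm$ and $(P_-)$, $(N_+)$ hold, the same is true, and a third disjoint set $\cC^+_{k'}$ also covers $(\lm-\delta,\lm)$.
\end{enumerate}
\end{teo}

By \eqref{rate}, large positive solutions lie to the right of $\lp$ if a lower profile has $\uI_+>0$, and to the left if an upper profile has $\oI_+<0$. At $\lm$ the sides are exchanged.

For the global result we need one more hypothesis.
\begin{itemize}
\item[(F1$'$)] $f(\cdot,0)\not\equiv0$, and $f(x,s)\ge-C_0|s|$ for some $C_0$ and all $s$.
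\end{itemize}
It follows from the sign and Lipschitz conditions (F1), (F2) of \cite{FQS}. It also holds for any continuous $f$ with $f(x,s)=o(|s|)$ uniformly at infinity and $f(\cdot,0)>0$ in $\overline\Omega$. We say a set {\it bifurcates from $\pm\infty$} if it contains a sequence with $\lambda_n\to\lpm$, $\pm u_n>0$ and $\|u_n\|\to\infty$. No order between $\lp$ and $\lm$ is assumed in the next theorem.

\begin{teo}\label{t3}
Assume (F1$'$). Then $\cS$ has two distinct connected components $\cG^-$, $\cG^+$ with the following properties.
\begin{enumerate}
\item $\cG^-$ consists of negative solutions, bifurcates from $-\infty$, and $\cG^-(\lambda)\ne\emptyset$ for all $\lambda<\lm$.
\item $\cG^+$ consists of solutions with $\max u>0$, bifurcates from $+\infty$, and $\cG^+(\lambda)\ne\emptyset$ for all $\lambda\in(\lp,\lambda_2)$.
\item Under $(N_-)$, $\cG^-(\lm)\neq\emptyset$ and $\cG^-(\lambda)$ has at least two elements for $\lambda\in(\lm,\lm+\delta)$. Under $(N_+)$, $\cG^+(\lp)\neq\emptyset$ and $\cG^+(\lambda)$ has at least two elements for $\lambda\in(\lp-\delta,\lp)$. Here $\delta>0$.
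\end{enumerate}
\end{teo}

Thus the global branches exist without any Landesman-Lazer condition. The numbers of solutions in Theorems 1.2 and 1.3 of \cite{FQS} follow from just one of the two conditions assumed in each of them. Further, the branch which comes from $\lambda=-\infty$ always reaches minus infinity at $\lm$. So the anomalous alternative 3.(ii) in Theorem 1.3 of \cite{FQS} disappears when full components are considered, although it can occur in a strip $\lambda\le\lm+\delta$ (Example 3). The bound $\lambda_2$ is optimal, and (F1$'$) cannot be reduced to $f(\cdot,0)\gneqq0$ (Examples 4 and 5).

Section \ref{s2} sets up the solution operator and the eigenvalues. Section \ref{s3} contains the main estimate, which locates large solutions. Section \ref{s4} is devoted to degree computations and bifurcation. The theorems are proved in Section \ref{s5}. In Section \ref{s6} we compute $\uI_\pm,\oI_\pm$ and give the examples.

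\section{Preliminaries and principal eigenvalues}\label{s2}

Let $E$ be the space of continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$, and let $X\subset E$ be the subspace where the norm $\|u/d\|$ is finite. We write $w\gg0$ if $w\ge c\,d$ for some $c>0$; this is an open condition in $X$. Set $\cL^\pm[w]=\cM^\pm(D^2w)\pm\gamma|Dw|$. We use the following known facts.

\begin{enumerate}
\item[(a)] (\cite{CCKS}, \cite{W}) If $w\in E$ and $\cL^+[w]\ge-e$ in $\{w>0\}$, then $w\le C\|e\|_p$ (the ABP inequality). Functions with $\cL^+[w]\ge-e$ and $\cL^-[w]\le e$ satisfy interior H\"older estimates in terms of $\|w\|+\|e\|_p$.
\item[(b)] (\cite{W}) For $e\in L^p$, the equation $\cL^+[w]=-e$ has a unique solution $w=Ge\in W^{2,p}\cap E$, and $|Ge|\le C\|e\|_p\,d$.
\item[(c)] (Hopf's lemma, \cite{BD}) If $0\le w\in E$ and $\cL^-[w]\le Cw$, then $w\equiv0$ or $w\gg0$.
\item[(d)] (\cite{CKLS}, \cite{CCKS}) Under (H0), (H1), the equation $F[u]-\gamma u=g\in L^p$ has a solution in $E$. Viscosity inequalities are preserved under uniform convergence of the solutions and $L^p$-convergence of the equations evaluated on $W^{2,p}$ test functions. For continuous data, $L^p$- and $C$-viscosity solutions coincide.
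\item[(e)] (\cite[Lemma 3.2]{A1}) Suppose also that $|F(S,x)-F(S,y)|\le C|x-y||S|$. If $F[u]=g$ and $F[v]=h$ with $g,h$ continuous, then $w=u-v$ satisfies $\cL^-[w]-\gamma|w|\le g-h\le\cL^+[w]+\gamma|w|$.
\end{enumerate}

\begin{prop}\label{T}
Under (H0), (H1) there is a positively homogeneous, injective and compact map $T:L^p\to E$ such that $u=Tg$ solves $F[u]-\gamma u=-g$ and the following holds. Let $\cD=T(L^p)$, and for $u=Tg$ denote by $F[u]$ the function $\gamma u-g\in L^p$. Then for $u,v\in\cD$, $w=u-v$, and $g,h\in L^p$,
\begin{gather}
\cL^-[w]-\gamma|w|\le F[u]-F[v]\le\cL^+[w]+\gamma|w|,\label{sub}\\
Tg-Th\le G\big((g-h)^+\big).\label{lip}
\end{gather}
In particular $T$ preserves order and is Lipschitz from $L^p$ to $X$.
\end{prop}

\pf Extend $F$ by $a\,\mbox{tr}M$ for $x\notin\Omega$ and mollify in $x$. The resulting operators $F_n$ satisfy (H0), (H1) and the hypothesis of (e). Moreover $F_n(\cdot,x)\to F(\cdot,x)$ for a.e.\ $x$.

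For continuous $g,h$ take solutions $u,v\in E$ of $F_n[u]-\gamma u=-g$ and $F_n[v]-\gamma v=-h$. By (e), $w=u-v$ satisfies \eqref{sub}, so $\cL^+[w]\ge h-g$ in $\{w>0\}$. Hence $z=w-G((g-h)^+)$ satisfies $\cL^+[z]\ge0$ in $\{z>0\}$, and $z\le0$ by (a). So the solution operators $T_n$ are well defined, positively homogeneous and satisfy \eqref{lip}. By (a) and (b), the functions $T_ng$ with $\|g\|_p\le1$ form a precompact subset of $E$.

Since the $T_n$ are uniformly Lipschitz, a diagonal subsequence converges at every $g\in C(\overline\Omega)$. Extend the limit $T$ to $L^p$ by continuity. The equation and \eqref{sub} pass to the limit by (d). If $Tg=Th$, then \eqref{sub} with $w=0$ gives $g=h$. \fin

Under (U), $\cD$ consists of all functions in $E$ which solve $F[u]=g$ for some $g\in L^p$. This is the only role of (U) in the proofs of the three theorems, which justifies Remark \ref{remU}. From now on all solutions belong to $\cD$, and \eqref{main} reads
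$$u=T\big((\gamma+\lambda)u-f(x,u)\big).$$
Statements about negative functions follow from those about positive ones by passing to $-F[-u]$ and $-f(x,-s)$.

Proposition \ref{T} has the following consequence. If $u_n$ is bounded in $E$ and $F[u_n]$ is bounded in $L^p$, then a subsequence converges in $E$ to some $u$. If also $F[u_n]\to g$ in $L^p$, then $F[u]=g$ and $u_n\to u$ in $X$. In particular $E$ and $X$ induce the same topology on $\cS$.

\begin{remark}\label{remU2}\em
Hypothesis (U) holds whenever strong solutions exist \cite{CCKS}, as they do for the operators in \cite{FQS}. It also holds whenever $F-\gamma$ is continuous and obeys the comparison principle for continuous right-hand sides, as do the Isaacs operators in Remark \ref{remU} (see \cite{A1}). Indeed, let $g_n\to g$ in $L^p$ with $g_n$ continuous, and $z_n=G|g-g_n|$. If $u$ is a solution for $g$, then $u-z_n$ and $u+z_n$ are a sub- and a supersolution for $g_n$. So two solutions differ by at most $2z_n\to0$.
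\end{remark}

The next lemma is the sliding argument of \cite{BNV}.

\begin{lemma}\label{slide}
Let $u,v\in\cD$.
\begin{enumerate}
\item If $u\le v$ and $F[v]-F[u]\le C(v-u)$, then $u\equiv v$ or $v-u\gg0$.
\item Let $q(x,s)=q_1(x)s^+-q_2(x)s^-$ with $q_i\in L^\infty$. If $v\gg0$, $\max u>0$ and $F[v]+q(x,v)\le0\le F[u]+q(x,u)$, then $u$ is a positive multiple of $v$.
\end{enumerate}
\end{lemma}

\pf Part 1 follows from \eqref{sub} and (c). For part 2, apply part 1 to $u$ and $sv$, where $s=\sup(u/v)\in(0,\infty)$. The case $sv-u\gg0$ contradicts the choice of $s$. \fin

Under stronger hypotheses on $F$ the following is contained in \cite{QS}, \cite{A1}.

\begin{prop}\label{eig}
For $V\in L^\infty$ there are a number $\mu=\lp(F-V)$ and $\phi\in\cD$ with $\phi\gg0$ and $F[\phi]-V\phi+\mu\phi=0$. Let $u\in\cD$ and $\alpha,\beta\in\R$.
\begin{enumerate}
\item If $\max u>0$ and $F[u]-Vu+\alpha u^+-\beta u^-\ge0$, then $\alpha\ge\mu$.
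\item If $u\gneqq0$ and $F[u]-Vu+\alpha u\le0$, then $u\gg0$ and $\alpha\le\mu$.
\end{enumerate}
In both cases $\alpha=\mu$ only if $u$ is a multiple of $\phi$.
\end{prop}

\pf Let $\mu_0=-\gamma-\|V\|_\infty$, and for $t\ge0$ consider
$$u=T\big(1+(\gamma+\mu_0-V)u+tu^+\big),\quad\mbox{that is,}\quad F[u]+(\mu_0-V)u+tu^+=-1 .$$
Solutions are nonnegative by (a), hence $u\gg0$. For $t=0$ they satisfy $0\le u\le T1$, also after the nonpositive coefficient $\gamma+\mu_0-V$ is multiplied by a number in $[0,1]$. So the Leray-Schauder degree in large balls is one at $t=0$.

The function $z=Td$ satisfies $z\gg0$ and $F[z]\ge-Cz$. So for large $t$ there are no solutions, since Lemma \ref{slide} would make $u$ a multiple of $z$, and $F[z]+(\mu_0+t-V)z\ge0$. Hence there is an unbounded sequence of solutions with $t$ bounded. Dividing by the norms and passing to the limit gives $\phi$ and $\mu$.

The other statements follow by applying Lemma \ref{slide} to $u$ and $\phi$. \fin

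It follows that $\lp(F-V)$ is nondecreasing in $V$ and differs from $\lp$ by at most $\|V\|_\infty$. Also $\lpm>-\gamma$, by (a). Let $\Sigma$ be the set of pairs $(\alpha,\beta)$ for which
\begin{equation}\label{fucik}
F[v]+\alpha v^+-\beta v^-=0
\end{equation}
has a sign-changing solution.

\begin{lemma}\label{blow}
Suppose $F[u_n]+\alpha_nu_n^+-\beta_nu_n^-=g_n$, where $u_n\neq0$, $(\alpha_n,\beta_n)\to(\alpha,\beta)$ and $\|g_n\|_p=o(\|u_n\|)$. Then a subsequence of $u_n/\|u_n\|$ converges in $X$ to a solution $v$ of \eqref{fucik}. Either $v=\fp$ and $\alpha=\lp$, or $v=\fm$ and $\beta=\lm$, or $v$ changes sign. The set $\Sigma$ is closed and contained in $\{\alpha>\lp,\ \beta>\lm\}$.
\end{lemma}

\pf The convergence follows from Proposition \ref{T}. The three cases and the inclusion follow from Proposition \ref{eig}. Sign-changing functions cannot converge in $X$ to $\fpm$, so $\Sigma$ is closed. \fin

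In particular $\lambda_2>\max\{\lp,\lm\}$.

\begin{lemma}\label{order}
If \eqref{main} has a subsolution $\underline u$ and a supersolution $\overline u\ge\underline u$, then it has a solution.
\end{lemma}

\pf Let $\pi u=\max\{\underline u,\min\{u,\overline u\}\}$. By Schauder's theorem there is $u=T((\gamma+\lambda)\pi u-f(x,\pi u))$. In $\{u>\overline u\}$ we have $F[u]-\gamma u\ge F[\overline u]-\gamma\overline u$, so $\cL^+[u-\overline u]\ge0$ there, by \eqref{sub}. Thus $u\le\overline u$, and likewise $u\ge\underline u$. \fin

\section{Resonance and a priori bounds}\label{s3}

The idea of this section is that a positive solution of \eqref{main} is a principal eigenfunction of $F-f(x,u)/u$. For a large solution this potential is close to $V_\ep^+$, in a weak sense, and we show that the eigenvalue is stable under such errors. For measurable $h$ put
$$\|h\|_*=\sup\{\|Ge\|:\ e\in L^p,\ 0\le e\le|h|\}.$$
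This quantity is monotone in $|h|$, homogeneous and subadditive, and $\|h\|_*\le C\|h\|_p$.

\begin{lemma}\label{dom}
If $h\in Y$, then $\|h\|_*<\infty$. If $|h_n|\le h$ and $h_n\to0$ a.e., then $\|h_n\|_*\to0$.
\end{lemma}

\pf We may take $h=g+Cd^{-\sigma}$ with $1<\sigma<2$. For small $r>0$ let
$$z(x)=\int_0^{d(x)}(s^{1-\sigma}-r^{1-\sigma})^+ds.$$
Then $z\in W^{2,\infty}_{loc}\cap E$ and
$$\cL^+[z]\le\big(-a(\sigma-1)d^{-\sigma}+Cd^{1-\sigma}\big){\bf 1}_{\{d<r\}}\le-c\,d^{-\sigma}{\bf 1}_{\{d<r\}}.$$
By comparison, $\|d^{-\sigma}{\bf 1}_{\{d<r\}}\|_*\le C\|z\|\le Cr^{2-\sigma}$. The rest of $h$ belongs to $L^p$, where dominated convergence applies. \fin

\begin{lemma}\label{stab}
Given $M,\kappa>0$ there is $C$ with the following property. Let $\|q\|_\infty\le M$, $|t|\le M$, $0\le e\in L^p$, and let $u,v\in\cD$ satisfy $\max u\ge1/2$, $\kappa d\le v\le2$, and
$$F[u]+qu\ge-e,\qquad F[v]+(q+t)v\le e .$$
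Then $t\le C\|e\|_*$.
\end{lemma}

\pf Let $\eta=\|e\|_*$. As $t\le M$, we may assume $\eta$ is small. Write $v=Tg$. If $r\ge0$ and $v'=T(g+r)$, then by \eqref{lip} and the definition of $F$ on $\cD$
$$0\le v'-v\le Gr,\qquad F[v']=F[v]+\gamma(v'-v)-r.$$
We make two corrections of this kind. First, $v_1=T(g+7e)$ satisfies $0\le v_1-v\le7\eta$, and therefore
$$F[v_1]+(q+t)v_1\le-6e+C_1\eta.$$
Second, $v_2=T(g+7e+C_1\eta)$ satisfies $0\le v_2-v_1\le C\eta\,d$, and therefore
$$F[v_2]+(q+t)v_2\le-6e+C\eta\,d\le-6e+C_2\eta\,v_2.$$
Since $\eta$ is small, $v_2\le3$, so $s=\sup(u/v_2)\ge1/6$. If $t>C_2\eta$, then a.e.\ in $\Omega$
$$F[sv_2]+q\,sv_2<-6se\le-e\le F[u]+qu.$$
Part 1 of Lemma \ref{slide} gives $sv_2-u\gg0$, which contradicts the choice of $s$. \fin

\begin{prop}\label{key}
Let $h\in Y$, $\ep_n\searrow0$, $\lambda_n\to\lpm$ and $\|e_n\|_*\to0$. Suppose $v_n\in\cD$, $v_n\to\fpm$ in $X$, and
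$$F[v_n]+\lambda_nv_n\ge\ep_n(h+e_n).$$
Then
$$\pm\frac{\lambda_n-\lpm}{\ep_n}\ge Q^\pm_{\ep_n}(h)+o(1).$$
The same holds with both inequalities reversed. Moreover $Q_\ep^\pm$ is nondecreasing in $h$, $Q^\pm_\ep(0)=0$, and for $h,h'\in Y$, $t\in\R$ and small $\ep$
\begin{equation}\label{props}
|Q^\pm_\ep(h)-Q^\pm_\ep(h')|\le C\|h-h'\|_*,\qquad Q^\pm_\ep(h+t|\fpm|)=Q^\pm_\ep(h)+t+o(1).
\end{equation}
\end{prop}

\pf We treat the plus sign. Let $V_n=V^+_{\ep_n}$ and $\mu_n=\lp(F-V_n)$, and let $\phi_n$ be the eigenfunction of norm one. Since $V_n\to0$ in $L^p$, Lemma \ref{blow} gives $\mu_n\to\lp$ and $\phi_n\to\fp$ in $X$. For large $n$ both $v_n$ and $\phi_n$ satisfy the bounds required in Lemma \ref{stab}, with $\kappa$ depending only on $\fp$.

We have $|V_nv_n|/\ep_n\le2|h|$ and $V_nv_n/\ep_n\to h$ a.e. By Lemma \ref{dom},
\begin{equation}\label{pot}
\|V_nv_n/\ep_n-h\|_*\to0.
\end{equation}
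Hence the negative part $r_n\in L^p$ of $F[v_n]+(\lambda_n-V_n)v_n$ satisfies $\|r_n\|_*=o(\ep_n)$. Lemma \ref{stab} with $u=v_n$, $v=\phi_n$, $q=\lambda_n-V_n$, $t=\mu_n-\lambda_n$ and $e=r_n$ gives $\mu_n-\lambda_n\le o(\ep_n)$. This is the claim. For the reversed inequality, exchange the roles of $(v_n,\lambda_n)$ and $(\phi_n,\mu_n)$.

Monotonicity follows from Proposition \ref{eig}. If $V_n',\phi_n'$ correspond to $h'$, then $|V_n-V_n'|\phi_n\le2\ep_n|h-h'|$. So the first part of \eqref{props} is Lemma \ref{stab} applied to $\phi_n$ and $\phi_n'$. Finally \eqref{pot} holds for $\phi_n$ too, so
$$F[\phi_n]+(\mu_n+t\ep_n)\phi_n=\ep_n(h+t\fp+e_n'),\qquad\|e_n'\|_*\to0.$$
The two inequalities already proved give the second part of \eqref{props}. \fin

\begin{prop}\label{large}
\begin{enumerate}
\item There is $k_0$ such that each solution with $\lambda\le\bar\lambda$ and $\|u\|\ge k_0$ is positive or negative and has $-\gamma-1<\lambda<\bar\lambda$. On the solutions with $\lambda\le\bar\lambda$, $\pm u>0$, we have $(\lambda,u/\|u\|)\to(\lpm,\fpm)$ in $\R\times X$ as $\|u\|\to\infty$.
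\item Inequality \eqref{rate} holds for lower profiles, and its reverse for upper ones.
\item Under $(P_\pm)$ there are arbitrarily large $k$ such that all solutions with $\lambda\le\bar\lambda$, $\pm u>0$ and $\|u\|=k$ satisfy $\pm(\lambda-\lpm)>0$. Under $(N_\pm)$ the same holds with $\pm(\lambda-\lpm)<0$.
\end{enumerate}
\end{prop}

\pf If $\lambda\le-\gamma-1$, then $\cL^+[u]\ge-g_1$ in $\{u>0\}$ and $\cL^-[u]\le g_1$ in $\{u<0\}$, with $g_1$ from (F0). So these solutions are uniformly bounded. The rest of part 1 is Lemma \ref{blow}.

For part 2 take solutions with $\pm u_n>0$, $\lambda_n\le\bar\lambda$ and $k_n=\|u_n\|\to\infty$. Put $v_n=u_n/k_n$ and $\ep_n=k_n^{\theta-1}$, so that
$$F[v_n]+\lambda_nv_n=\ep_nf_n,\qquad f_n=k_n^{-\theta}f(x,u_n).$$
If $h$ is a lower profile, then $\liminf f_n\ge h$ a.e., and
$$f_n\ge-|m|\,(k_n^{-1}+|v_n|)^\theta\ge-C|m|\,d^{\min\{\theta,0\}}\in Y.$$
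So $\|(h-f_n)^+\|_*\to0$ by Lemma \ref{dom}, and Proposition \ref{key} applies. Upper profiles are treated in the same way.

For part 3 choose $k$ so that $\ep=k^{\theta-1}$ runs through a sequence which realizes $\oI_\pm(h)$, respectively $\uI_\pm(h)$. \fin

We call the numbers $k\ge k_0$ in part 3 {\it good radii}. Note that they confine the solutions only at certain scales. This is all that our conditions give, and it will be enough.

\section{Degree and bifurcation from infinity}\label{s4}

Consider a compact fixed point problem in $E$ which depends continuously on a parameter in an interval $J$. We call a set $W$ of solutions {\it isolated over $J$} if it is relatively open among all solutions and its part over each compact subinterval is compact. The slices of such a set have a Leray-Schauder index, which does not depend on the parameter. The index is additive and vanishes on the empty set.

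Continua will come from a classical separation lemma (see \cite{Al}).

\begin{lemma}\label{conn}
Let $\Theta$ be a continuous proper real function on a metric space $W$. Then either $\Theta$ maps some component of $W$ onto $\R$, or there is an open and closed set $U\subset W$ with $\{\Theta\le-M\}\subset U\subset\{\Theta\le M\}$ for some $M$.
\end{lemma}

\pf Compactify $W$ by two points $z_\pm$, at which $\Theta=\pm\infty$. If there is no such $U$, these points lie in one component, hence in a minimal continuum $K$. It suffices to show that $K\setminus\{z_+,z_-\}$ is connected. Suppose it splits into nonempty open sets $K_1,K_2$. By minimality, each compact set $K_i\cup\{z_+,z_-\}$ splits into disjoint closed sets $K_i^\pm\ni z_\pm$. Then $K_1^+\cup K_2^+$ and $K_1^-\cup K_2^-$ disconnect $K$, a contradiction. \fin

In particular, if $W$ is isolated over an open interval $J$ and has nonzero index, then one of its components projects onto $J$. To see this take for $\Theta$ a homeomorphism of $J$ onto $\R$, and note that $U$ would have nonzero index near one end of $J$ and be empty near the other.

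It is convenient to embed \eqref{main} in the family
\begin{equation}\label{two}
F[u]+\alpha u^+-\beta u^-=f(x,u).
\end{equation}
Let $\alpha\ne\lp$, $\beta\neq\lm$ and $(\alpha,\beta)\notin\Sigma$. By Lemma \ref{blow} the solutions are bounded, locally uniformly in $(\alpha,\beta)$, and this persists when $f$ is replaced by $\tau f$, $\tau\in[0,1]$. So their total index $D(\alpha,\beta)$ is locally constant and independent of $f$.

\begin{prop}\label{deg}
We have $D(\alpha,\beta)=1$ if $\alpha<\lp$ and $\beta<\lm$, and $D(\alpha,\beta)=0$ if $(\alpha-\lp)(\beta-\lm)<0$. If $\max\{\lp,\lm\}<\lambda<\lambda_2$, then $D(\lambda,\lambda)=-1$.
\end{prop}

\pf Take $f\equiv1$. The first region contains $(-\gamma,-\gamma)$, where the fixed point map is constant. So $D=1$ there.

By Proposition \ref{eig}, all solutions are nonpositive when $\alpha<\lp$, and a nonpositive solution satisfies $-u\gg0$ and $\beta\le\lm$. Hence there are no solutions, and $D=0$, if $\alpha<\lp$ and $\beta>\lm$. The opposite quadrant is symmetric.

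The set $W^-$ of nonpositive solutions is open and closed among all solutions. It is locally bounded in the half-plane $\beta<\lm$, so it has index one there, as we see by taking $\alpha<\lp$. It is empty for $\beta>\lm$. By Lemma \ref{blow}, its complement $W^+$ is locally bounded in $\{\alpha>\lp\}\setminus\Sigma$.

Assume by symmetry that $\lp\le\lm$. Choose $\eta>0$ so that the square $[\lm-\eta,\lm+\eta]^2$ does not meet $\Sigma$, and fix $\alpha=\lm+\eta$. At $\beta=\lm-\eta$ the index of $W^+$ is $0-1=-1$. It is therefore $-1$ at $\beta=\lm+\eta$, where $W^-$ is empty. Finally $D(\lambda,\lambda)$ is constant on $(\lm,\lambda_2)$. \fin

\begin{prop}\label{branch}
The sets $\cC_k^\pm$ of Theorem \ref{t2} exist for all large $k$.
\end{prop}

\pf Consider \eqref{two} with $\beta=\lm-1$ and $\alpha\in J=[\lp-1,\bar\lambda]$. By Lemma \ref{blow}, for large $k$ all solutions with $\|u\|\ge k$ are positive and have $\alpha$ in the interior of $J$. In particular they solve \eqref{main} with $\lambda=\alpha$.

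Apply Lemma \ref{conn} to the set of solutions with $\|u\|>k$ and to $\Theta=\log(\|u\|-k)$. In the second alternative, $U$ together with the solutions of norm at most $k$ is isolated over $J$. It contains all solutions at both ends of $J$. This is impossible, since $D$ takes the values $1$ and $0$ at these ends.

So the first alternative holds, and we let $\cC^+_k$ be the closure of the component it provides. By compactness it contains a solution of norm $k$. The set $\cC_k^-$ is obtained by symmetry. \fin

\section{Proof of the main theorems}\label{s5}

\noindent{\bf Proof of Theorem \ref{t1}.} We use repeatedly that for $(\mu,u)\in\cS$
\begin{equation}\label{shift}
F[u]+\lambda u-f(x,u)=(\lambda-\mu)u .
\end{equation}

1. A solution is both a sub- and a supersolution. Conversely, let $\underline u$, $\overline u$ be a sub- and a supersolution. Recall that both belong to $X$.

If $\lambda<\lm$, the elements of $\cC_k^-$ with large norm are subsolutions by \eqref{shift}, and they lie below $\overline u$ by Proposition \ref{large}. So Lemma \ref{order} applies. If $\lm<\lambda<\lambda_2$, solutions exist by Proposition \ref{deg}.

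If $\lambda=\lm$, take $(\mu_n,u_n)\in\cS$ with $\mu_n\searrow\lambda$. If $u_n$ has a bounded subsequence, we pass to the limit. Otherwise a subsequence of $u_n/\|u_n\|$ converges in $X$ to $\fm$ or to $\fp$. For large $n$, in the first case $u_n$ is a subsolution below $\overline u$, and in the second it is a supersolution above $\underline u$. Lemma \ref{order} applies again.

2. Take an element of $\cC_k^\pm$ whose norm is a good radius. By \eqref{shift} it is a supersolution at $\lambda=\lpm$ under $(P_\pm)$, and a subsolution under $(N_\pm)$. If $\lp<\lm$, then large elements of $\cC_k^-$ are subsolutions at $\lp$, and large elements of $\cC_k^+$ are subsolutions at $\lm$. In all cases part 1 gives a solution.

3. The limits are both lower and upper profiles of order zero, so sufficiency is part 2. For necessity we may assume that $\oI_\pm(h_\pm)\le0$ for each sign such that $\lambda=\lpm$. The remaining case, when $\lp=\lm$ and both numbers $\uI_\pm(h_\pm)$ are nonnegative, reduces to this one by $u\to-u$.

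Let $f_0(x,s)$ equal $h_\pm(x)$ for $\pm s\ge1$ and be affine in $s\in[-1,1]$. Put $m=1+|h_+|+|h_-|$. For $k\ge0$ let $\tau(k)$ be the supremum of the numbers $\tau\ge0$ for which some $u\in\cD$ with $\|u\|\ge k$ satisfies
\begin{equation}\label{tau}
-2m\le F[u]+\lambda u-f_0(x,u)\le-\tau m ,
\end{equation}
and let $\tau(k)=0$ if there are none. Since $\lp\le\lambda\le\lm$, Proposition \ref{eig} shows that no $u\in\cD$ satisfies $F[u]+\lambda u\le-1$. Hence $\tau(k)\le1$.

We claim that the nonincreasing function $\tau(k)$ tends to zero. If not, \eqref{tau} holds with a fixed $\tau>0$ for functions $u_n$ with $\ep_n=1/\|u_n\|\to0$. By Lemma \ref{blow} we may assume $v_n=\ep_nu_n\to\fpm$ in $X$, for a sign such that $\lambda=\lpm$. Then
$$F[v_n]+\lpm v_n\le\ep_n\big(h_\pm-\tau|\fpm|+e_n\big),\qquad e_n=f_0(x,u_n)-h_\pm\to0\mbox{ in }L^p.$$
Proposition \ref{key} gives $\oI_\pm(h_\pm)\ge\tau$, a contradiction.

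Now choose a continuous nonincreasing $\rho:[0,\infty)\to(0,2]$ which tends to zero and satisfies $\rho(k)>\tau(k)$ for all $k$. The function
$$f(x,s)=f_0(x,s)-\rho(|s|)\,m(x)$$
has the limits $h_\pm$. A solution $u$ of \eqref{main} would satisfy \eqref{tau} with $\tau=\rho(\|u\|)>\tau(\|u\|)$, which is impossible. Note that if $h_\pm\in C(\overline\Omega)$, then $f$ is bounded and continuous, and its limits are uniform. \fin

\noindent{\bf Proof of Theorem \ref{t2}.} 1. Only the last statement is not contained in Propositions \ref{large} and \ref{branch}. Under $(P_\pm)$ and $(N_\pm)$, each $\cC_k^\pm$ has points on both sides of $\lpm$. Being connected, it contains a solution at $\lpm$, of norm at least $k$.

2. Let $k_+$ be a large good radius for $(P_+)$. If $\lp=\lm$, let $k_-$ be a large good radius for $(N_-)$. Otherwise take $k_-$ so large that negative solutions with $\lambda\le\bar\lambda$ and norm $k_-$ have $\lambda>\lp$. Set
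$$\mathcal O=\{u\in E:\ -k_-<u<k_+\mbox{ in }\overline\Omega\}.$$
A solution with $\lambda\le\bar\lambda$ and $u\in\partial\mathcal O$ is either positive with norm $k_+$ or negative with norm $k_-$. So it has $\lambda>\lp$. By compactness there is $\delta\in(0,\bar\lambda-\lp)$ such that all these solutions have $\lambda>\lp+\delta$.

The solutions in $\mathcal O$ thus form an isolated set over $(-\infty,\lp+\delta)$. It contains all solutions with $\lambda\le-\gamma-1$, so its index is one. Let $\cC_0$ be the closure of a component which projects onto this interval. It still lies in $\R\times\mathcal O$, while the sets $\cC^\pm_{k_\pm}$ lie outside.

The set $\cC^+_{k_+}$ contains a point of norm $k_+$, where $\lambda>\lp+\delta$, and points with $\lambda\to\lp$. So it covers $(\lp,\lp+\delta)$. The same is true of $\cC^-_{k_-}$ if $\lp=\lm$.

3. Let $k_-$ be a large good radius for $(P_-)$. Let $k_+$ be a large good radius for $(N_+)$ if $\lp=\lm$, and any large number otherwise. Now all solutions on $\partial\mathcal O$ with $\lambda\le\bar\lambda$ have $\lambda<\lm-\delta$, for some $\delta>0$. Also $\cS(\bar\lambda)\subset\mathcal O$. Hence the set
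$$\cS\cap\big(\{\lm-\delta<\lambda\le\bar\lambda,\ u\in\mathcal O\}\cup\{\bar\lambda\le\lambda<\lambda_2\}\big)$$
is isolated over $(\lm-\delta,\lambda_2)$. Its index is $-1$ by Proposition \ref{deg}. We conclude as in part 2. \fin

\noindent{\bf Proof of Theorem \ref{t3}.} Split $\cS$ into $W^-=\cS\cap\{u\le0\}$ and $W^+=\cS\setminus W^-$. By (F1$'$), every solution is nontrivial and satisfies $F[u]+\lambda u+C_0|u|\ge0$. Proposition \ref{eig} then gives
\begin{equation}\label{bounds}
-u\gg0\ \mbox{ and }\ \lambda\le\lm+C_0\ \mbox{ on }W^-,\qquad \lambda\ge\lp-C_0\ \mbox{ on }W^+.
\end{equation}
So $W^\pm$ are open and closed in $\cS$. By Lemma \ref{blow}, $W^-$ can become unbounded only at $\lambda=\lm$. In the range $\lambda<\lambda_2$, $W^+$ can become unbounded only at $\lambda=\lp$, through positive solutions.

1. The function $\Theta=\lambda+\|u\|$ is proper on $W^-$, by \eqref{bounds} and the bound for solutions with $\lambda\le-\gamma-1$. A set $U$ as in Lemma \ref{conn} would be isolated over $\R$. It would contain all solutions for very negative $\lambda$ and be empty for large $\lambda$. Its index would thus be both $1$ and $0$.

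Hence a component $\cG^-$ of $W^-$ is mapped onto $\R$. Along it, $\Theta\to-\infty$ forces $\lambda\to-\infty$, while $\Theta\to+\infty$ forces $\|u\|\to\infty$ and $\lambda\to\lm$. This proves part 1.

2. The set $W^-$ is isolated over $(\lm,\infty)$, with index zero by \eqref{bounds}. So $W^+(\lambda)$ has index $-1$ for $\bar\lambda\le\lambda<\lambda_2$. Let $\zeta$ be an increasing homeomorphism of $(-\infty,\lambda_2)$ onto $\R$. Then
$$\Theta=\zeta(\lambda)-(\bar\lambda-\lambda)^+\|u\|$$
is proper on $W^+\cap\{\lambda<\lambda_2\}$. The complement of a set $U$ as in Lemma \ref{conn} would be isolated over $(-\infty,\lambda_2)$. It would contain $W^+(\lambda)$ for $\lambda$ near $\lambda_2$ and be empty for very negative $\lambda$, which is again impossible.

So $\Theta$ maps a connected set onto $\R$. Along it, $\Theta\to+\infty$ forces $\lambda\to\lambda_2$, while $\Theta\to-\infty$ forces $\|u\|\to\infty$ and $\lambda\to\lp$. Let $\cG^+$ be the component of $\cS$ which contains this set.

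3. Let $k$ be a good radius for $(N_-)$. For some $\delta>0$, $\cG^-$ has no point with $\|u\|=k$ and $\lambda\le\lm+\delta$. Let $\lm\le\mu<\lm+\delta$. The set $\{\lambda<\mu,\ \|u\|<k\}$ contains some but not all points of $\cG^-$. So $\cG^-$ meets its boundary, necessarily at a point with $\lambda=\mu$, $\|u\|<k$. If $\mu>\lm$, the set $\{\lambda<\mu,\ \|u\|>k\}$ gives in the same way a point with $\lambda=\mu$, $\|u\|>k$.

Let now $k$ be a good radius for $(N_+)$. For some $\delta>0$, $\cG^+$ has no point with $\|u\|=k$ and $\lp-\delta\le\lambda\le\bar\lambda$. It also has no point with $\lambda=\bar\lambda$ and $\|u\|\ge k$. We repeat the argument with the sets
$$\{\lambda>\mu,\ \|u\|<k\}\cup\{\lambda>\bar\lambda\}\qquad\mbox{and}\qquad\{\mu<\lambda<\bar\lambda,\ \|u\|>k\},$$
the first for $\lp-\delta<\mu\le\lp$ and the second for $\lp-\delta<\mu<\lp$. \fin

\section{Discussion and examples}\label{s6}

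We first compute the numbers in our conditions in two important cases. For the plus sign, formula \eqref{dual} is a form of Armstrong's result \cite{A2}. We have not found the formula for the minus sign in the literature.

\begin{prop}\label{formula}
\begin{enumerate}
\item Suppose $\fpm\in W^{2,p}(\Omega)$. Suppose also that for a.e.\ $x$ the function $F(\cdot,x)$ is differentiable at $(D^2\fpm,D\fpm,\fpm)(x)$, and that the linearized operator $L$ has leading coefficients in $C(\overline\Omega)$. Let $\psi$ be the principal eigenfunction of $L^*$ with $\int|\fpm|\psi=1$. Then $\uI_\pm(h)=\oI_\pm(h)=\int h\psi$ for all $h\in Y$.
\item Suppose $F$ is convex, $F(M,0,0,x)$ is continuous up to $\partial\Omega$, and $\lp<\lm$. Then for $h\in L^p$
\begin{equation}\label{dual}
\uI_\pm(h)=\oI_\pm(h)=\min_{\psi}\int_\Omega h\psi,
\end{equation}
where $\psi$ runs over the nonnegative functions in $L^{p'}$ such that $\int|\fpm|\psi=1$ and $\int(F[v]+\lpm v)\psi\ge0$ for all $v\in W^{2,p}\cap E$. This number has the sign of $-t^*_\pm(h)$.
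\end{enumerate}
\end{prop}

\pf 1. By homogeneity $L\fpm+\lpm\fpm=0$. Let $h\in L^p$ and $t=\int h\psi$. The Fredholm alternative gives $w\in W^{2,p}\cap E$ with $Lw+\lpm w=h-t|\fpm|$. Then $v_\ep=\fpm+\ep w$ satisfies
$$F[v_\ep]+\lpm v_\ep=\ep\,(h-t|\fpm|+e_\ep),$$
where $e_\ep\to0$ in $L^p$ by dominated convergence. Proposition \ref{key} gives $Q^\pm_\ep(h)\to t$. The case $h\in Y$ follows by truncation, using \eqref{props} and Lemma \ref{dom}.

2. Here $\cD=W^{2,p}\cap E$, and $F$ is subadditive. Let $\mathcal K$ be the convex cone of all $h\in L^p$ such that $F[v]+\lpm v\le h$ for some $v\in\cD$. For such $h$ and $v$, the function $v_\ep=\fpm+\ep v$ satisfies $F[v_\ep]+\lpm v_\ep\le\ep h$. So $\uI_\pm(h)\ge0$ by Proposition \ref{key}. Conversely, if $\oI_\pm(h)>0$, then $F[v]+\lpm v=h$ is solvable by Theorem \ref{t1}. Together with \eqref{props} this gives
$$\uI_\pm(h)=\oI_\pm(h)=\sup\{t:\ h-t|\fpm|\in\mathcal K\}=:I(h).$$
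The functional $I$ is continuous, concave and positively homogeneous on $L^p$. By the Hahn-Banach theorem it is the minimum of the linear functionals above it. These are exactly the functionals which are nonnegative on $\mathcal K$ and equal one at $|\fpm|$. This is \eqref{dual}.

Finally, $t\mapsto I(h+t\fp)$ is an increasing bijection of $\R$. The equation $F[v]+\lpm v=h+t\fp$ is solvable where this function is positive, and not solvable where it is negative. So its zero is $t^*_\pm(h)$. \fin

In the examples $\mu_1$ and $\varphi>0$ are the first eigenvalue and eigenfunction of the Laplacian, with $\|\varphi\|=1$.
\medskip

\noindent{\bf Example 1.} {\it Without convexity, $t^*_+$ does not give a sufficient condition.} Let
$$F[u]=\min\{\Delta u,\tfrac12\Delta u\}+\mu_1u^+ .$$
Then $\lp=0<\mu_1/2=\lm$, and Proposition \ref{formula} gives $\oI_+(h)=\int h\varphi/\int\varphi^2$. For $0\lneqq z\in C_c^\infty(\Omega)$ we have
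$$\int F[z]\varphi=-\tfrac12\int(\Delta z)^+\varphi<0.$$
So $h=F[z]+\delta\varphi$ has $\oI_+(h)<0$ for small $\delta>0$. On the other hand, $z$ is a supersolution of $F[u]=h+t\varphi$ for all $t\ge-\delta$. This equation is then solvable, by the proof of part 1 of Theorem \ref{t1}, so $t^*_+(h)\le-\delta<0$. Part 3 of that theorem provides a bounded continuous $f$, converging uniformly to $h$, with $\cS(\lp)=\emptyset$. This $f$ satisfies the hypotheses of Theorem 1.1 in \cite{FQS}.
\medskip

\noindent{\bf Example 2.} {\it The numbers $\uI$ and $\oI$ may differ.} With $H=\Delta u+\mu_1u$ let
$$F[u]=H+\tfrac14|H|\sin\log\big(1+|u|/|H|\big),$$
the last term being zero where $H=0$. The derivative of this expression with respect to $H$ lies in $[1/2,3/2]$, and its derivative with respect to $u$ is bounded. So (H0), (H1), (U) hold, and $\lpm=0$.

Choose $g$ with $|g|=\varphi$ and $\int g\varphi=0$, and solve $\Delta w+\mu_1w=g$ in $W^{2,p}\cap E$. Then
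$$F[\varphi+\ep w]=\ep\big(g+\tfrac14\varphi\sin\log(1/\ep)+o(1)\big)$$
uniformly in $\Omega$. Proposition \ref{key} gives $Q^+_\ep(g)=-\frac14\sin\log(1/\ep)+o(1)$. Hence $\uI_+(g)=-1/4$ and $\oI_+(g)=1/4$. By Theorem \ref{t2}, the equation $F[u]=g$ has an unbounded set of solutions.
\medskip

\noindent{\bf Example 3.} {\it The anomalous alternative of \cite{FQS}.} Under the hypotheses of Theorem 1.3 in \cite{FQS}, solutions are unique for very negative $\lambda$ \cite[Proposition 5.1]{FQS}. So the branch $\cC_1$ of that theorem is contained in $\cG^-$. Its full component therefore always bifurcates from $-\infty$, which is alternative 3.(i).

However, it may first pass beyond $\lm$ and then return. Let $f=\eta+\chi(s)$, where $0<\eta<1$ and $\chi$ is Lipschitz, with $\chi(s)=s$ for $|s|\le1$ and $\chi(s)=-\mbox{sign}\,s$ for $|s|\ge2$. For any HJB operator with $\lp<\lm$ the hypotheses just mentioned hold. By (a) and Lemma \ref{blow}, the negative solutions of $F[w]+\mu w=1$ with $\mu\le\lm-1/2$ are bounded by some $M$. If $\eta M<1$, then \eqref{main} has no negative solution with $\|u\|=1$ and $\lambda\le\lm+1/2$. Solutions are small for very negative $\lambda$. So in the strip $\lambda\le\lm+1/2$ the branch coming from $\lambda=-\infty$ stays in the unit ball, and it is disconnected there from the large negative solutions. This is alternative 3.(ii).
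\medskip

\noindent{\bf Example 4.} {\it The bound $\lambda_2$ is optimal.} Let $F=\Delta$, and let $f=f(x)$ be positive, continuous in $\overline\Omega$, and not orthogonal to the second eigenspace. Then (F1$'$) holds. At $\lambda=\lambda_2$, zero is a supersolution and large elements of $\cC_k^+$ are subsolutions, but there is no solution. So neither part 1 of Theorem \ref{t1} nor part 2 of Theorem \ref{t3} extends to $\lambda=\lambda_2$.
\medskip

\noindent{\bf Example 5.} {\it The one-sided bound in (F1$\,'$) is needed.} Let $\Omega=(-4,4)$ and $F[u]=u''+2u^+$, so that $\lp<0<\lm$. Put
$$u_0=-10^{-4}\big((1-x^2)^+\big)^4,\qquad g=u_0''+\sqrt{|u_0|},\qquad f(x,s)=g(x)-\sqrt{s^-}.$$
A computation gives $g\ge(10^{-2}-48\cdot10^{-4})((1-x^2)^+)^2$. So $f$ is H\"older continuous, $f(\cdot,0)\gneqq0$, and $(P_+)$, $(N_-)$ hold. We claim that $u_0$ is the only solution at $\lambda=0$, whereas Theorem \ref{t3} would give two.

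Let $u$ be a solution. Since $f$ is nondecreasing in $s$, the difference $w=u-u_0$ is concave where it is negative, so $w\ge0$. On $(1,4)$ and $(-4,-1)$ we then have $u\ge0$ and $u''+2u=0$. This forces $u=0$ there, because $2>\pi^2/9$. On $(-1,1)$ we have $w''+2w\ge0$ and $w(\pm1)=0$. This forces $w=0$, because $2<\pi^2/4$.
\medskip

We have made no claim about resonance at $\lambda_2$ or at higher eigenvalues. There the eigenfunctions change sign, and the comparison arguments of Section \ref{s3} do not apply.

\end{document}
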